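\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Dihedral periodic solutions]{An Elementary Existence Proof for Periodic Solutions of Newtonian $n$-Body Problems with Dihedral Symmetry and Topological Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Wang and Zhang on periodic solutions of the Newtonian problem of $n=2l$ equal masses with the symmetry of the rotation group $D_l$. One helix excludes total collisions, and one straight segment in Levi-Civita coordinates, together with a Gronwall estimate, excludes partial collisions. The proof works for every twist $1\le s\le l-1$, so the restriction $s=O(n/\log n)$ is removed.

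\medskip\noindent
Keywords: Periodic Solutions, $n$-body Problem, Action Minimizers, Dihedral Symmetry, Collisions.
\end{abstract}
\maketitle

\section{Introduction and Main Result}

Since the figure-eight orbit of Chenciner and Montgomery \cite{CM}, many periodic solutions of the $n$-body problem have been obtained by minimizing the action over symmetric loops. Collisions are usually excluded by Marchal's averaging \cite{Mar}, as developed by Ferrario and Terracini \cite{FT}. Averaging does not respect topological constraints. Fusco, Gronchi and Negrini \cite{FGN} handled such constraints for four bodies and for the Platonic groups, and Wang and Zhang \cite{WZ} extended their four-body orbit to all dihedral groups. This paper gives a simpler proof of the theorem in \cite{WZ}.

The motion of $n=2l\ge4$ unit masses $u=(u_0,\dots,u_{n-1})$ in $\mathbb R^3$ is governed by
\begin{equation}\label{NE}
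\ddot u_j=\sum_{i\ne j}\frac{u_i-u_j}{|u_i-u_j|^3},
\end{equation}
and the action of a $T$-periodic loop is
$$\mathcal A(u)=\int_0^T\Big(\frac12\sum_j|\dot u_j|^2+\sum_{i<j}\frac1{|u_i-u_j|}\Big)dt.$$

We use coordinates $\xi_1,\xi_2,\xi_3$ with unit vectors $e_1,e_2,e_3$, and call $\xi_3$ vertical. Let $L_k$ be the line spanned by $(\cos\frac{k\pi}l,\sin\frac{k\pi}l,0)$, so that $L_l=L_0$. Let $P_k$ be the vertical plane through $L_k$, let $\hat R_k$ be the reflection in $P_k$, and put $P_k^\pm=P_k\cap\{\pm\xi_3>0\}$. If $R$ is the rotation by $2\pi/l$ about the $\xi_3$-axis and $S$ is the half-turn about $L_0$, the group $D_l$ consists of
$$R_k=R^k,\qquad R_{l+k}=R^kS\qquad(0\le k<l).$$
The element $R^kS$ is the half-turn about $L_k$. We write $\Gamma$ for the union of the $l+1$ rotation axes.

Fix $T>0$ and positive integers $s,h$ with $l\mid sh$. As in \cite{WZ}, $\mathcal K_s$ is the set of collision-free $T$-periodic $H^1$ loops such that
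\begin{gather}
u_j(t)=R_ju_0(t),\qquad u_0(t)=\hat R_0u_0(-t)=\hat R_su_0(\tfrac Th-t),\label{sym}\\
u_0(0)\in P_0^-,\qquad u_0(\tfrac T{2h})\in P_s^+.\label{top}
\end{gather}

\begin{thrm}\label{main}
For every $n=2l\ge4$ and every integer $1\le s\le l-1$, the action $\mathcal A$ attains its minimum on $\mathcal K_s$ at a collision-free $T$-periodic solution $u_*$ of \eqref{NE}.
\end{thrm}

\begin{remark}
The main theorem of \cite{WZ} gives a solution in $\mathcal K_s$ for
$$s\le\max\{1,f(n)\},\qquad f(n)=\Big(\frac{n-1}n\Big)^{3/2}\frac{\pi}{2^{3/2}}\,\frac n{\log n+\gamma}-1,$$
where $\gamma$ is Euler's constant. We have $f(4)<1$, and $f(n)<l-1$ for $n\ge6$ because then $\log n+\gamma>\pi/\sqrt2$. So Theorem \ref{main} contains that theorem.
\end{remark}

\begin{remark}\label{half}
Applying $\hat R_0$ to $u_0$ exchanges $\mathcal K_s$ and $\mathcal K_{l-s}$, and preserves both the action and \eqref{NE}. From now on we therefore assume $s\le l/2$ and put
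$$\alpha=\frac{s\pi}l\in\Big(0,\frac\pi2\Big],\qquad \tau=\frac T{2h}.$$
\end{remark}

We keep the plan of \cite{FGN,WZ}: reduce to one particle, treat total collisions by comparing action levels, and treat partial collisions by local deformation. The simplification is in the last two steps.

For total collisions, \cite{WZ} uses two test loops, and bounds the potential pointwise along the second through an integral representation and monotonicity arguments. We use one helix for all $l$ and $s$, and bound only the integral of the potential along it.

For partial collisions, \cite{FGN,WZ} rely on the isolation of collision times, asymptotic estimates, blow-up, the comparison of direct and indirect Keplerian arcs, and a uniqueness theorem for ejection solutions. Blow-up also underlies the later treatments of constrained minimizers by Soave and Terracini \cite{ST}, Yu \cite{Yu}, and Chen and Yu \cite{CY}. Here these tools are replaced by Lemma \ref{short} and a short Gronwall argument.

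Several ideas below are borrowed. The lower bound in Proposition \ref{lower} is a form of Gordon's estimate \cite{Go}, and comparison with a constant-speed path of optimal size is used in \cite{CM}. Lemma \ref{short} rests on the classical fact that Levi-Civita's map $w\mapsto w^2$ flattens the zero-energy Jacobi metric of the Kepler problem. Montgomery \cite{Mo} uses this fact to explain Marchal's lemma by cutting a corner. The observation that the one remaining kind of collision traps the orbit in a reflection plane is due to \cite{FGN}. We prove everything we need, and no result of the cited papers is used.

\section{Coercivity}

For $q\in\mathbb R^3$ let $r$ and $d_k$ be the distances from $q$ to the $\xi_3$-axis and to $L_k$. Define
\begin{equation}\label{V}
V(q)=\frac12\sum_{j=1}^{n-1}\frac1{|R_jq-q|}=\frac14\Big(\frac cr+\sum_{k=1}^l\frac1{d_k}\Big),\qquad c=\sum_{j=1}^{l-1}\csc\frac{j\pi}l .
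\end{equation}
Note that $c\ge l-1\ge l/2$. The function $V$ is homogeneous of degree $-1$, and is invariant under every orthogonal map that preserves the $\xi_3$-axis and permutes the $L_k$. Pairing each $R_j$ with its inverse gives $\nabla V(q)=\sum_{j\ge1}(R_jq-q)/|R_jq-q|^3$. Hence $u_j=R_jv$ is a collision-free solution of \eqref{NE} exactly when $v$ avoids $\Gamma$ and $\ddot v=\nabla V(v)$.

For a path $v$ on any interval put $A(v)=\int(\frac12|\dot v|^2+V(v))\,dt$, and let
$$X=\big\{v\in H^1([0,\tau],\mathbb R^3):\ v(0)\in\overline{P_0^-},\ v(\tau)\in\overline{P_s^+}\big\}.$$
If $u\in\mathcal K_s$, then $u_0|_{[0,\tau]}\in X$ and
\begin{equation}\label{red}
\mathcal A(u)=2hn\,A(u_0|_{[0,\tau]}).
\end{equation}

\begin{prop}\label{exist}
The functional $A$ is coercive on $X$ and attains a finite minimum there.
\end{prop}
\begin{proof}
For $v\in X$ the vertical components of $v(0)$ and $v(\tau)$ have nonpositive product, so $v(0)\cdot v(\tau)\le|v(0)||v(\tau)|\cos\alpha$. Therefore
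$$|v(0)|\sin\alpha\le|v(\tau)-v(0)|\le\sqrt\tau\,\|\dot v\|_{L^2},$$
which gives coercivity. Smooth paths avoiding $\Gamma$ have finite action. A minimizing sequence has a subsequence converging uniformly and weakly in $H^1$. Its limit lies in $X$, and is a minimizer by the weak lower semicontinuity of $\|\dot v\|_{L^2}$ and Fatou's lemma.
\end{proof}

\section{Estimate on Collisions and the Proof of Theorem \ref{main}}

We show that a minimizer of $A$ on $X$ misses the origin (total collision), and then that it misses the rest of $\Gamma$ (partial collisions).

\subsection{Total Collision}
Put
$$m=\frac14\Big(c+\frac54\,l\Big),\qquad \mathcal B=\frac32(\pi m)^{2/3}\tau^{1/3}.$$

\begin{prop}[Lower bound]\label{lower}
If $v\in X$ passes through the origin, then $A(v)\ge\mathcal B$.
\end{prop}
\begin{proof}
On the unit sphere $\sum_kd_k^2=l-lr^2/2$. Applying $1/d\ge1+(1-d^2)/2$ to each term of \eqref{V}, and using $c\ge l/2$, we get there
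$$4V\ge c+l+\frac c2(1-r^2)+\frac l4r^2\ge c+\frac54\,l.$$
Thus $V(q)\ge m/|q|$ for all $q$. We may assume $A(v)<\infty$. Let $\varrho=|v|$ and $M=\max\varrho>0$. Then
$$\frac12|\dot v|^2+V(v)\ge\frac12\dot\varrho^2+\frac m\varrho\ge\frac mM+|\dot\varrho|\sqrt{2m\Big(\frac1\varrho-\frac1M\Big)}.$$
Since $\varrho$ takes every value in $[0,M]$ and $\int_0^M\sqrt{1/\varrho-1/M}\,d\varrho=\frac\pi2\sqrt M$, integration gives
$$A(v)\ge\frac{m\tau}M+\frac\pi4\sqrt{2mM}+\frac\pi4\sqrt{2mM}\ge\mathcal B,$$
by the inequality of arithmetic and geometric means.
\end{proof}

\begin{prop}[Upper bound]\label{upper}
There is $\tilde v\in X$ with $A(\tilde v)<\mathcal B$.
\end{prop}
\begin{proof}
Consider the helix
$$H(\theta)=\Big(\cos\theta,\ \sin\theta,\ \theta-\frac\pi{2l}\Big),\qquad0\le\theta\le\alpha .$$
It joins $P_0^-$ to $P_s^+$ and has length $\ell=\sqrt2\,\alpha$. Let $I=\sqrt2\int_0^\alpha V(H(\theta))\,d\theta$ and $\tilde v(t)=aH(\alpha t/\tau)$. With $a\ell=(\tau^2I)^{1/3}$ we have
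$$A(\tilde v)=\frac{(a\ell)^2}{2\tau}+\frac{\tau I}{a\ell}=\frac32I^{2/3}\tau^{1/3}.$$
So it suffices to prove $I<\pi m$.

Write $z=\theta-\frac\pi{2l}$ and $\beta_k=\frac{(2k-1)\pi}{2l}\in(0,\pi)$ for $1\le k\le l$. On the helix $r=1$ and
$$d_k^2=\sin^2(z-\beta_k)+z^2\ge\sin^2(z-\beta_k)+\sin^2z=1-\cos\beta_k\cos(2z-\beta_k).$$
The reciprocal of the right side has period $\pi$ in $z$, and its integral over a period is $\pi\csc\beta_k$. Since $\sqrt2/d\le2+1/(4d^2)$ and $\alpha\le\pi/2$, it follows that
$$\sqrt2\int_0^\alpha\frac{d\theta}{d_k}\le\pi+\frac\pi4\csc\beta_k .$$
Summing over $k$ and using Lemma \ref{csc} below,
$$\frac{4I}\pi\le\frac c{\sqrt2}+l+\frac{c+l}4<c+\frac54\,l=4m,$$
because $\frac1{\sqrt2}+\frac14<1$.
\end{proof}

\begin{lem}\label{csc}
$\sum_{k=1}^l\csc\beta_k\le c+l$.
\end{lem}
\begin{proof}
For $l=2$ this reads $2\sqrt2\le3$. Let $l\ge3$. For $1<k<l$, convexity gives $\csc\beta_k\le\frac12\big(\csc\frac{(k-1)\pi}l+\csc\frac{k\pi}l\big)$. Hence
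$$\sum_{k=1}^l\csc\beta_k\le c-\csc\frac\pi l+2\csc\frac\pi{2l}\le c+\frac32\csc\frac\pi{2l}\le c+l,$$
where we used $\sin2x\le2\sin x$ and $\sin x\ge3x/\pi$ for $0\le x\le\pi/6$.
\end{proof}

By Propositions \ref{lower} and \ref{upper}, no minimizer passes through the origin.

\subsection{Partial Collision}

\begin{thrm}\label{partial}
A minimizer $v$ of $A$ on $X$ does not meet $\Gamma\setminus\{0\}$.
\end{thrm}

We start with two reductions. First, let $Q$ be the half-turn about the horizontal line at angle $\alpha/2$. It preserves $V$ and exchanges $P_0^-$ with $P_s^+$, so $Qv(\tau-t)$ is also a minimizer. Thus whatever we exclude at $t=0$ is also excluded at $t=\tau$.

Second, competitors need not have duration exactly $\tau$. Let $\hat v$ go from $\overline{P_0^-}$ to $\overline{P_s^+}$ in time $\kappa\tau$. Then $\kappa^{-2/3}\hat v(\kappa t)$ belongs to $X$ and has action $\kappa^{-1/3}A(\hat v)$. Hence $A(\hat v)\ge\kappa^{1/3}A(v)$. In particular, as $\delta\to0$,
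\begin{equation}\label{scale}
\text{if $\hat v$ has duration $\tau+O(\delta)$, then }A(\hat v)\ge A(v)-O(\delta).
\end{equation}
We shall contradict \eqref{scale} by saving an amount of action of order $\sqrt\delta$.

Suppose that $p=v(t_0)\ne0$ lies on an axis $L$. Split $v=(x,\zeta)\in L\oplus L^\perp$. By \eqref{V},
$$V=\frac\mu{|\zeta|}+W,$$
where $\mu>0$ and $W$ is positive and smooth near $p$. Variations parallel to $L$ do not change $\mu/|\zeta|$. So $\ddot x=\partial_xW(v)$ in the sense of distributions for $t\in(0,\tau)$ near $t_0$, and therefore
\begin{equation}\label{axial}
\dot x\text{ is bounded near }t_0.
\end{equation}

Choose a side of $t_0$ within $[0,\tau]$. For small $\delta>0$, let $t_\delta$ be the time nearest to $t_0$ on that side at which $|\zeta|=\delta$, and let $I_\delta$ be the interval between $t_0$ and $t_\delta$. As $A(v)$ is finite, $\zeta$ does not vanish identically on any interval, so $t_\delta$ exists and tends to $t_0$ as $\delta\to0$. Moreover $\mu|I_\delta|/\delta\le\int_{I_\delta}V(v)\,dt\to0$. With \eqref{axial} this gives
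\begin{equation}\label{small}
|I_\delta|=o(\delta),\qquad x(t_\delta)-x(t_0)=o(\delta).
\end{equation}

\begin{lem}[Shortcut]\label{short}
Fix $0<\eta<1$. There is $b>0$ with the following property for all small $\delta$. Let $\nu\perp L$ be any unit vector whose angle $\psi\in[0,\pi]$ with $\zeta(t_\delta)$ satisfies $\cos(\psi/2)\ge\eta$. Then $p+\eta^2\delta\nu$ is joined to $v(t_\delta)$ by a path $\sigma$ of duration $O(\delta^{3/2})$ with
$$A(\sigma)\le A(v|_{I_\delta})-b\sqrt\delta .$$
\end{lem}
\begin{proof}
We have $\frac12|\dot\zeta|^2+\mu/|\zeta|\ge\sqrt{2\mu/|\zeta|}\,|\dot\zeta|$, and $|\zeta|$ runs from $0$ to $\delta$. Thus
$$A(v|_{I_\delta})\ge\sqrt{8\mu\delta}.$$
Identify $L^\perp$ with $\mathbb C$ so that $\nu=1$ and $\zeta(t_\delta)=\delta e^{i\psi}$. Let $w$ run along the straight segment from $\eta$ to $e^{i\psi/2}$. On this segment $\eta\le|w|\le1$, and its length $\lambda$ satisfies
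$$(1-\eta)^2\le\lambda^2=1+\eta^2-2\eta\cos(\psi/2)\le1-\eta^2.$$
Take $\tilde\zeta=\delta w^2$ as the $L^\perp$-component of $\sigma$, and introduce time by
$$dt=\sqrt{2/\mu}\;\delta^{3/2}|w|^2\,|dw|.$$
The duration lies between two positive constant multiples of $\delta^{3/2}$. Also $\frac12|d\tilde\zeta/dt|^2=\mu/|\tilde\zeta|$, so these two terms of the action contribute
$$\int\frac{2\mu}{\delta|w|^2}\,dt=\lambda\sqrt{8\mu\delta}.$$
Let the $L$-component of $\sigma$ move at constant speed from $x(t_0)$ to $x(t_\delta)$. By \eqref{small} it contributes $o(\delta^2)/\delta^{3/2}=o(\sqrt\delta)$. Finally, $W$ contributes $O(\delta^{3/2})$. Altogether, uniformly in $\nu$,
$$A(\sigma)\le\sqrt{1-\eta^2}\,\sqrt{8\mu\delta}+o(\sqrt\delta).\qedhere$$
\end{proof}

We now prove Theorem \ref{partial}. Since $P_0$ meets $\Gamma$ only in the $\xi_3$-axis and $L_0$, there are three cases. In each one, replacing $v|_{I_\delta}$ by $\sigma$ changes the duration by $O(\delta)$, by \eqref{small}.

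\subsubsection{Collision at a time $0<t_0<\tau$}
Let $t_\delta^-<t_0<t_\delta^+$ be the times defined above on the two sides. Choose $\nu$ to bisect the angle between $\zeta(t_\delta^-)$ and $\zeta(t_\delta^+)$, so that $\psi\le\pi/2$ on both sides. Lemma \ref{short} with $\eta=1/\sqrt2$ gives two shortcuts with the same starting point. Replace $v|_{[t_\delta^-,t_\delta^+]}$ by the first one, run backwards, followed by the second. This contradicts \eqref{scale}. Hence $v$ avoids $\Gamma$ on $(0,\tau)$, and solves $\ddot v=\nabla V(v)$ there.

\subsubsection{Collision on the $\xi_3$-axis at time $0$}\label{vertical}
One of the vectors $\nu=\pm e_1$ makes an angle $\psi\le\pi/2$ with $\zeta(t_\delta)$. The shortcut with $\eta=1/\sqrt2$ starts at $p+\frac12\delta\nu\in P_0^-$, again contradicting \eqref{scale}. So neither $v(0)$ nor $v(\tau)$ lies on the $\xi_3$-axis.

\subsubsection{Collision on $L_0$ at time $0$}
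Write $v=(x,y,z)$, $\zeta=(y,z)$ and $\rho=|\zeta|$. A shortcut with $\nu=-e_3$ starts in $P_0^-$. If the angle between $-e_3$ and $\zeta(t_\delta)$ stayed away from $\pi$ along a sequence $\delta\to0$, Lemma \ref{short} with a suitable $\eta$ would contradict \eqref{scale}. Therefore
\begin{equation}\label{dir}
y(t_\delta)/\delta\to0\qquad(\delta\to0).
\end{equation}
We show that this forces $y\equiv0$.

Conservation of energy on $(0,\tau)$ and \eqref{axial} give $|\dot\zeta|^2=2\mu/\rho+O(1)$ as $t\to0$. Hence, on some interval $(0,\epsilon]$,
$$\frac12\frac{d^2}{dt^2}\rho^2=|\dot\zeta|^2-\frac\mu\rho+\zeta\cdot\nabla_\zeta W=\frac\mu\rho+O(1)>0.$$
As $\rho(0)=0$, it follows that $\rho$ is strictly increasing on $[0,\epsilon]$. So every small $t$ equals $t_\delta$ for $\delta=\rho(t)$, and \eqref{dir} says that $g=y/\rho$ tends to $0$ as $t\to0$.

The angular momentum $J=z\dot y-y\dot z$ also tends to $0$, since $|J|\le\rho|\dot\zeta|=O(\sqrt\rho)$. The function $W$ is smooth near $p$ and is even in $y$ and in $z$. So for a constant $C$,
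$$|\dot J|=|z\,\partial_yW-y\,\partial_zW|\le C|yz|\le C\rho^2|g|.$$
Since $\dot g=zJ/\rho^3$ and $\rho$ is increasing,
$$|\dot g(t)|\le\frac{|J(t)|}{\rho(t)^2}\le C\int_0^t|g|\qquad(0<t\le\epsilon).$$
Integrating once more, $\sup_{(0,\epsilon]}|g|\le C\epsilon^2\sup_{(0,\epsilon]}|g|$. As $|g|\le1$, we get $g=0$ on $(0,\epsilon]$ once $C\epsilon^2<1$.

Thus the solutions $v$ and $\hat R_0v$ agree on $(0,\epsilon]$, and by uniqueness they agree on $(0,\tau)$. Then $v(\tau)$ lies in $P_0\cap P_s$, which is the $\xi_3$-axis. This was excluded in \S\ref{vertical}, so Theorem \ref{partial} is proved. \qed

\begin{proof}[Proof of Theorem \ref{main}]
Let $v$ be the minimizer from Proposition \ref{exist}. We have shown that it avoids $\Gamma$ on all of $[0,\tau]$. In particular its endpoints are not on $L_0$ or $L_s$, so they lie in the open half-planes $P_0^-$ and $P_s^+$. The first variation then gives
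$$\ddot v=\nabla V(v)\ \text{ on }[0,\tau],\qquad\dot v(0)\perp P_0,\qquad\dot v(\tau)\perp P_s.$$
Since $V$ is invariant under $\hat R_0$ and $\hat R_s$, repeated reflection extends $v$ to a solution on $\mathbb R$ that avoids $\Gamma$ and satisfies $v(t)=\hat R_0v(-t)=\hat R_sv(2\tau-t)$. Then $v(t+2\tau)=\hat R_s\hat R_0v(t)=R^sv(t)$. As $T=2h\tau$ and $l\mid sh$, the extension is $T$-periodic. Hence $u_*=(R_jv)_{j=0}^{n-1}$ solves \eqref{NE} and satisfies \eqref{sym} and \eqref{top}. By \eqref{red} it minimizes $\mathcal A$ on $\mathcal K_s$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{CY} K.-C. Chen and G. Yu, Marchal-type lemmas for the restricted $(N+1)$-body problem with their applications. arXiv:2610.22849.

\bibitem{CM} A. Chenciner and R. Montgomery, A remarkable periodic solution of the three-body problem in the case of equal masses. \emph{Ann. of Math.} 152 (2000), 881--901.

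\bibitem{FT} D. L. Ferrario and S. Terracini, On the existence of collisionless equivariant minimizers for the classical $n$-body problem. \emph{Invent. Math.} 155 (2004), 305--362.

\bibitem{FGN} G. Fusco, G. F. Gronchi and P. Negrini, Platonic polyhedra, topological constraints and periodic solutions of the classical $N$-body problem. \emph{Invent. Math.} 185 (2011), 283--332.

\bibitem{Go} W. B. Gordon, A minimizing property of Keplerian orbits. \emph{Amer. J. Math.} 99 (1977), 961--971.

\bibitem{Mar} C. Marchal, How the method of minimization of action avoids singularities. \emph{Celestial Mech. Dynam. Astronom.} 83 (2002), 325--353.

\bibitem{Mo} R. Montgomery, Metric cones, $N$-body collisions, and Marchal's lemma. arXiv:1804.03059.

\bibitem{ST} N. Soave and S. Terracini, Avoiding collisions under topological constraints in variational problems coming from celestial mechanics. arXiv:1404.2490.

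\bibitem{WZ} Z. Wang and S. Zhang, New periodic solutions for Newtonian $n$-body problems with dihedral group symmetry and topological constraints. arXiv:1501.07741.

\bibitem{Yu} G. Yu, Spatial double choreographies of the Newtonian $2n$-body problem. arXiv:1608.07956.

\end{thebibliography}
\end{document}
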